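# Correlation decay and large deviations at the birth of a regular island

Claude

*Autonomous unpublished manuscript*

**Abstract.** We follow a family of area-preserving torus maps through the bifurcation at which a marginal fixed point gives way to a regular island. We prove that one explicit scaling function governs both correlations and the lower tail of finite-time Lyapunov exponents. It fixes exponents, amplitudes and threshold dependence on both sides of the bifurcation.

## 1. Introduction

Slow mixing in area-preserving maps is usually traced to laminar phases, the long intervals that a chaotic orbit spends near a marginal or regular structure. Such intervals also depress finite-time Lyapunov exponents, and this suggests reading mixing rates from the lower tail of their distribution [2]. Artuso, Manchein and Sala [1] tested this numerically on a two-parameter family of maps. They measured the polynomial rate at the intermittent parameter and examined the transition to that regime.

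Here we prove asymptotic formulae for both quantities. The parameter may vary with the observation time, so the formulae describe the transition itself. They remain valid on the mixed side, up to any fixed multiple of the characteristic time of the newborn island.

## 2. Weak chaos across a bifurcation

Fix $\gamma\ge1$, and write $[t]^\gamma=|t|^\gamma\operatorname{sgn}t$ and $\kappa=\pi^{1-\gamma}$. For $\varepsilon\le1$ consider
$$T_\varepsilon(x,y)=(x+y+f(x),\;y+f(x))\bmod2\pi,\qquad f(x)=\kappa\,[x-(1-\varepsilon)\sin x]^\gamma\quad(|x|\le\pi),\tag{1}$$
with $f(x+2\pi)=f(x)+2\pi$. The sign and the factor $\kappa$ are absent from the formula in [1]. We include them so that (1) is a torus diffeomorphism for every $\gamma$. It preserves the normalized area $\mu$. Put
$$\beta=\frac4{3\gamma-1},\qquad \xi=1+\beta=\frac{3(\gamma+1)}{3\gamma-1}.$$

The case $\gamma=1$ goes back to Lewowicz [3]. Its correlations were studied numerically in [4], and the island that appears for $\varepsilon<0$ was studied in [6]. At $\varepsilon=0$ the decay $n^{-\xi}$ was predicted in [5], and [1] found numerically the same exponent in the Lyapunov tail for $\gamma=2,3$.

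The rigorous mixing rates known to us concern $\gamma=1$, $\varepsilon=0$. Liverani and Martens [7] obtained an upper bound with exponent $2$. Eslami and Liverani [8] obtained $n^{-3}$ up to logarithms, and left other orders of degeneracy open. For a fixed system, renewal theory relates correlations to recurrence tails [9–11], and polynomial large deviation bounds hold for Birkhoff sums [12, 13]. These results do not follow a family through a loss of hyperbolicity. In one dimension, approximate crossover functions were derived in [14].

Our formulae involve the equation
$$\ddot x=\kappa\,[\varepsilon x+x^3/6]^\gamma.\tag{2}$$
Let $A_\varepsilon(t)$ be the area of the set of initial data whose solution does not blow up before time $t$. Rescaling gives
$$A_\varepsilon(t)=t^{-\xi}\,\Phi(\varepsilon t^\beta),\qquad \Phi(\sigma)=A_\sigma(1).$$

This area is given by a quadrature. Let $V$ be the primitive of the force with $V(0)=0$, let $E=\dot x^2/2-V$, and let $E_*$ be the separatrix energy. Unbounded orbits cross $x=0$ if $E>E_*$, and we then put $x_E=0$. If $E<E_*$ they turn at a point $\pm x_E$ beyond the outermost equilibrium. There are two such orbits for each energy, and energy and time are canonical coordinates. Hence
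$$A_\varepsilon(t)=I_\varepsilon+2\int_{\mathbb R}(\mathcal T(E)-t)_+\,dE,\qquad \mathcal T(E)=2\int_{x_E}^\infty\frac{dx}{\sqrt{2(E+V(x))}},\tag{3}$$
where $I_\varepsilon$ is the area filled by bounded orbits.

On each side of $E_*$ the lifetime $\mathcal T$ decreases strictly from $\infty$ to $0$ as $|E-E_*|$ grows. For turning orbits, substitute $x=x_E+v$ and use that the force increases there. So $A_\varepsilon$ is positive, decreasing, convex and $C^1$.

Call a convergent sequence $\varepsilon_n\le1$ *admissible* if $\varepsilon_nn^\beta$ is bounded below and, when $\gamma=1$, also bounded above. Let $T_\infty$ be the limit map, and put
$$\bar\lambda=\lim_{M\to\infty}\frac1M\int\log\|DT_\infty^M\|\,d\mu .$$
With $T=T_{\varepsilon_n}$, define
$$C_n(\phi,\psi)=\int\phi\cdot\psi\circ T^n\,d\mu-\int\phi\,d\mu\int\psi\,d\mu,$$
$$\lambda_n=\frac1n\log\|DT^n\|,\qquad \mathcal M_{\tilde\lambda}(n)=\mu\{\lambda_n<\tilde\lambda\}.$$

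**Theorem.** *Let $\varepsilon=\varepsilon_n$ be admissible, and let $n\to\infty$.*

*(a) For Hölder observables $\phi,\psi$, with $\hat\phi=\phi(0)-\int\phi\,d\mu$ and similarly $\hat\psi$,*
$$C_n(\phi,\psi)=\big(\hat\phi\,\hat\psi+o(1)\big)\,\frac{n^{-\xi}\,\Phi(\varepsilon n^\beta)}{4\pi^2}.$$

*(b) We have $\bar\lambda>0$. For $0<\tilde\lambda<\bar\lambda$ and $\theta=1-\tilde\lambda/\bar\lambda$,*
$$\mathcal M_{\tilde\lambda}(n)\sim\frac{A_\varepsilon(\theta n)-(1-\theta)\,n\,A_\varepsilon'(\theta n)}{4\pi^2}.$$

Admissible sequences include $\varepsilon_n=\sigma n^{-\beta}$ for every real $\sigma$. When $\gamma>1$ they also include every convergent sequence in $[0,1]$.

The proof uses the monotone quadratic forms of [3, 15], the coupling of standard pairs [16, 17], and Nagaev's principle of one big jump [18]. The main work is to control hyperbolicity and distortion along laminar phases uniformly in $\varepsilon$, including phases that cross a region where $f'<0$.

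## 3. Laminar phases

Fix an integer $K\ge4$ and put $N=Kn$, with $n$ large. We let $K\to\infty$ only after $n\to\infty$. Constants $C,c,\eta>0$ and $\vartheta<1$ may change from line to line and may depend on $K$, but not on $n$. It suffices to prove the theorem along a subsequence of any given subsequence. Fix $\alpha\in(0,1]$ such that the observables are $\alpha$-Hölder, with $\alpha\le\gamma-1$ if $\gamma>1$.

We use the area-preserving coordinates $(x,p)$, where $p=y+f(x)/2$. An orbit $z_j=(x_j,p_j)$ satisfies
$$\Delta x_j:=x_{j+1}-2x_j+x_{j-1}=f(x_j),\qquad p_j=\tfrac12(x_{j+1}-x_{j-1}).$$
Tangent vectors correspond to solutions of $\Delta\zeta_j=q_j\zeta_j$, where $q_j=f'(x_j)$. These equations are symmetric under $j\to-j$ and under $x\to-x$. Fix small squares $U'\subset U$ centred at the origin. The square $U'$ will be chosen in Section 4.

### Scales

Put $\varepsilon_+=\max(\varepsilon,0)$ if $\gamma>1$, and $\varepsilon_+=0$ if $\gamma=1$. Define $X(m)>0$ and $r(m)$ by
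$$X^{\gamma-1}(\varepsilon_++X^2)^\gamma=m^{-2},\qquad r(m)=X(m)^2/m^2 .$$
Logarithmic differentiation gives, for $1\le m\le m'$,
$$(m'/m)^{\beta/2}\le X(m)/X(m')\le(m'/m)^C.$$
Since $X(1)\asymp1$, we have $cm^{-C}\le r(m)\le Cm^{-2-\beta}$. In particular $\sum_m m\,r(m)\le C$. Admissibility gives $|\varepsilon-\varepsilon_+|\le CX(N)^2$.

For $m\le N$, the rescaled kicks $F_m(s)=m^2f(X(m)s)/X(m)$ are bounded in $C^{1+\alpha}$ on bounded sets. When $m\to\infty$, their $C^1_{\rm loc}$ limit points are
$$F(s)=\kappa\,[as+bs^3/6]^\gamma .$$
Here either $b=1$ and $a$ is bounded, or $\gamma>1$, $a,b\ge0$ and $a+b=1$. If $m/N\to0$, then $a\ge0$. The force in (2), rescaled in the same way, has the same limit. The discussion of (3) applies to each such $F$.

Let $x_*$ be the largest zero of $f$ in $[0,\pi)$. Then $x_*\le CX(N)$, the kick is increasing and convex on $[x_*,\pi]$, and $f'\ge-CN^{-2}$ everywhere.

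For $D$ large and $DX(m)\le x\le\pi$ we have $f(x)/x\asymp x^{\gamma-1}(\varepsilon_++x^2)^\gamma$. An orbit moving outwards from such an $x$ doubles its coordinate within $C(x/f(x))^{1/2}$ steps. Summing over successive doublings gives
$$x_{j+1}\ge x_j\ge DX(m)\quad\Longrightarrow\quad\text{exit from }U\text{ within }CD^{-\eta}m\text{ steps}.\tag{4}$$

For a segment $z_0,\dots,z_k$, write $m_j=1+\min(j,k-j)$.

**Lemma 1.** *If $z_0,\dots,z_k\in U$ and $k\le N$, then*
$$|x_j|\le CX(m_j),\qquad |x_{j+1}-x_j|\le CX(m_j)/m_j,\qquad \|DT^k(z_0)\|\le C(k+1)^C .$$

*Proof.* Suppose $x_j\ge DX(m_j)$. Since $\Delta x_j>0$, the orbit moves outwards in one time direction, which contradicts (4) for large $D$. This is the Keller–Osserman argument, and it gives the first bound.

It follows that $|\Delta x_j|\le CX(m_j)/m_j^2$. Interpolation over an interval of length comparable to $m_j$ gives the second bound.

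Finally $|q_j|\le Cm_j^{-2}$. So each step multiplies $|\zeta_j|/m_j+|\zeta_j-\zeta_{j-1}|$ by at most $1+C/m_j$, which gives the third. ∎

In the variables $s=x/X(m)$, $t=j/m$, the map is the leapfrog scheme for $\ddot s=F_m(s)$. Orbits with converging initial data therefore converge, together with their velocities, on compact subintervals of the lifetime of the limiting solution of $\ddot s=F(s)$. By (4), their rescaled exit times from any fixed small neighbourhood of $0$ converge to its blow-up times. We call this *rescaling by $m$*. Lemma 1 supplies the compactness needed to apply it.

**Lemma 2.** *There is $c_0\in(0,1/4)$ with the following property. Suppose $z_0\notin U'$ and $z_0,\dots,z_k\in U$, with $k\le N$ large. Put $J=\lfloor c_0k\rfloor$. After a possible change of sign,*
$$x_0>x_1>\dots>x_{J+1}>x_* .$$
*Moreover $v_j=x_j-x_{j+1}$ satisfies $v_0\ge f(x_1)\ge c$, and $\Delta v_j\le q_jv_j$ for $1\le j<J$.*

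*Proof.* Otherwise the first claim fails for segments with $J\to\infty$ and $J/k\to0$. Rescale by $J$. The limit exists on $(0,\infty)$ and blows up at $0$, and its force is increasing. It must therefore be an incoming separatrix. Since $x_*/X(J)\to0$, we get $x_J>x_{J+1}>x_*$ up to sign. The relation $v_{j-1}=v_j+f(x_j)$ propagates this backwards, a contradiction.

If $x_1$ were small, then $v_1<x_1$ and $v_0=v_1+f(x_1)$ would be small too, forcing $z_0\in U'$. Finally $\Delta v_j=f(x_j)-f(x_{j+1})\le q_jv_j$ by convexity. ∎

### Hyperbolicity and distortion

The quadratic form $Q=\delta x\,\delta p$ satisfies
$$Q_j-Q_{j-1}=B_j(\zeta):=(\zeta_j-\zeta_{j-1})^2+\tfrac12q_{j-1}\zeta_{j-1}^2+\tfrac12q_j\zeta_j^2 .$$
If $z_{j-1}$ or $z_j$ lies outside $U'$, then $x_{j-1}$ and $x_j$ are not both near $2\pi\mathbb Z$. Hence $q_{j-1}+q_j\ge c$, and $B_j$ is uniformly positive definite.

A *passage* is a segment $z_0,\dots,z_k$ in $U$ with $1\le k\le N$ and $z_0,z_k\notin U'$. We also count as a passage any single step with both ends outside $U'$. For these single steps the next two lemmas are immediate.

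**Lemma 3.** *Along a passage, every real sequence $\zeta$ satisfies*
$$\mathcal H(\zeta):=\sum_{j=1}^kB_j(\zeta)\ \ge\ c\,\|\zeta\|^2,\qquad\text{where }\ \|\zeta\|^2=\zeta_0^2+\zeta_k^2+\sum_{j=1}^k(\zeta_j-\zeta_{j-1})^2 .$$

*Proof.* The forms $B_1$ and $B_k$ are uniformly positive definite, so the claim holds when all $q_j\ge0$. Suppose it fails along a sequence of passages. Since $\zeta_j^2\le2m_j\|\zeta\|^2$, the negative $q_j$ contribute at most $C(k/N)^2\|\zeta\|^2$. So $k/N$ stays away from $0$.

Rescale by $k$. The limit $s$ has lifetime exactly $(0,1)$, so it either turns or crosses. Choose $t_1$ near $0$ and $t_2$ near $1$. Outside $[t_1k,t_2k]$ the discrete orbit moves monotonically in $|x|>x_*$, so $q_j\ge0$ there. If $s$ turns, then $q_j\ge0$ in between as well, which is a contradiction.

If $s$ crosses, then $w=|\dot s|$ is positive and solves $\ddot w=F'(s)w$, with $\dot w(t_1)<0<\dot w(t_2)$. Hence
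$$\int_{t_1}^{t_2}\big(\dot\zeta^2+F'(s)\zeta^2\big)\,dt=\int_{t_1}^{t_2}w^2\Big(\frac d{dt}\frac\zeta w\Big)^2dt+\Big[\frac{\dot w}w\,\zeta^2\Big]_{t_1}^{t_2}\ \ge\ c\,\|\zeta\|_{H^1}^2 .$$
Interpolate the sequence $\zeta$ linearly. Then $k$ times the middle part of $\mathcal H$ differs from the left side by $o(1)\|\zeta\|_{H^1}^2$. So the middle part controls its own gradient terms, and this is again a contradiction. ∎

Over a passage, $Q$ thus grows by at least $c$ times the sum of the squared lengths of the initial and final vectors. Since $|Q(\mathbf v)|\le|\mathbf v|^2$, a vector with $Q\ge0$ is expanded by at least $c\vartheta^{-l}$ over $l$ consecutive passages. The same holds backwards in time for $Q\le0$.

The matrix $-\Delta+q$ on $\{1,\dots,k-1\}$ is positive definite and has nonpositive off-diagonal entries. Its inverse $G$ therefore has nonnegative entries, and Lemma 3 gives $G_{jj}\le Cm_j$.

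On solutions of the linearized equation,
$$\mathcal H=\mathsf a\zeta_0^2-2\mathsf b\zeta_0\zeta_k+\mathsf c\zeta_k^2,\qquad \mathsf b=1/\det(-\Delta+q)>0 .$$
This form is uniformly bounded and positive definite. Also $\delta p_0=-\mathsf a\zeta_0+\mathsf b\zeta_k$ and $\delta p_k=-\mathsf b\zeta_0+\mathsf c\zeta_k$. So a vector of slope $u=\delta p/\delta x\ge0$ has expansion $\mathcal J=\zeta_k/\zeta_0$ and final slope $u^+$ given by
$$\mathcal J=\frac{u+\mathsf a}{\mathsf b}>0,\qquad u^+=\mathsf c-\frac{\mathsf b^2}{u+\mathsf a}\in[c,C],\qquad \frac{\partial u^+}{\partial u}=\mathcal J^{-2}.\tag{5}$$

**Lemma 4.** *Let two passages of length $k$ be joined by a path of such passages, along which $x_0$ and $x_k$ have total variation $\varrho$. Then $|x_j-x_j'|\le C\varrho X(m_j)/m_j$. The two values of $\mathsf a$, of $\mathsf c$ and of $\log\mathsf b$ differ by at most $C\varrho^\alpha$.*

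*Proof.* Let $P$ be the linearized solution with $P_0=1$ and $P_k=0$. It minimizes $\mathcal H$ for these boundary values, so $P_j^2\le Cm_j$. We claim that
$$0\le P_j\le CX(m_j)/m_j .$$

We may assume that $k$ is large. Put $\bar v_j=v_{\min(j,J)}$. By Lemmas 1 and 2, $(-\Delta+q)\bar v\ge-e$ for a sequence $e\ge0$ supported on $j\ge J$, with
$$\sum_je_j\le f(x_J)+CkN^{-2}v_J\le CX(k)/k^2 .$$
Since $0\le G_{ij}\le Ck$, comparison gives
$$0\le P\le(\bar v+Ge)/v_0\le C\big(\bar v+X(k)/k\big).$$
The claim follows from Lemma 1. Applying it in both time directions and integrating along the path gives the first assertion.

The $C^{1+\alpha}$ bound on the rescaled kicks now yields $|q_j-q_j'|\le Cm_j^{-2}(\varrho/m_j)^\alpha$. Interpolate linearly between $q$ and $q'$, which preserves the inequality of Lemma 3. Along the interpolation,
$$|\partial_{q_j}\mathsf a|\le P_j^2\le Cm_j,\qquad|\partial_{q_j}\log\mathsf b|\le Cm_j,$$
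because the second derivative is $-G_{jj}$ at interior sites and zero at the ends. The same bound holds for $\mathsf c$. Each difference is therefore at most $C\varrho^\alpha\sum_jm_j^{-1-\alpha}\le C\varrho^\alpha$. ∎

A *u-curve* is a $C^1$ graph $p=g(x)$ with $g'\ge0$. An *s-curve* is one with $g'\le0$.

**Lemma 5.** *Suppose all points of a connected u-curve lie outside $U'$ and stay in $U$ for $k\le N$ steps. Then its projection on the $x$-axis has length at most $Cr(k)$.*

*Proof.* We may assume that $k$ is large. Normalize the tangent vector by $\zeta_0=1$. By Lemma 2, $q_j\ge0$ up to time $J$, so $\zeta_j$ is increasing and convex there. The Wronskian
$$\mathcal W_j=v_j\zeta_{j+1}-v_{j+1}\zeta_j=v_j(\zeta_{j+1}-\zeta_j)+\zeta_jf(x_{j+1})$$
is nondecreasing for $j<J$, and $\mathcal W_0\ge f(x_1)\ge c$.

At $j=\lfloor J/2\rfloor$, convexity and Lemma 1 give $\mathcal W_j\le C\zeta_JX(k)/k^2$. Hence $\zeta_J\ge ck^2/X(k)$ all along the curve. Since $|x_J|\le CX(k)$, the lemma follows. ∎

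## 4. Approach to correlations: recurrences

### A partition that survives the bifurcation

The map $T_\infty$ is homotopic to the automorphism $(x,y)\mapsto(2x+y,x+y)$. By Franks' theorem [19], it is semiconjugate to it through a map whose lift is at bounded distance from the identity. Two lifted orbits with the same image stay at bounded distance. But the limiting kick is strictly increasing, so $|x_j-x_j'|$ is convex in $j$, and strictly convex wherever it is nonzero. The two orbits therefore coincide, and the semiconjugacy is a homeomorphism.

The automorphism has a Markov partition into parallelograms with sides on the invariant lines of the origin [20]. Translate it to a point of a period-two orbit, intersect it with its image, and refine it by iteration. This gives an arbitrarily fine Markov partition with a primitive transition matrix. Its sides lie on the invariant lines of the period-two orbit, so the origin is interior to one rectangle.

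Pull this partition back to $T_\infty$. Monotonicity of $Q$ shows that the corresponding periodic orbit is hyperbolic, with $Q>0$ on its unstable manifolds and $Q<0$ on its stable manifolds. The sides are therefore $C^{1+\alpha}$ u-curves and s-curves that meet transversally.

The partition and its image are determined by finitely many compact arcs of these manifolds and their transverse intersections. These persist under perturbation, with uniform $C^{1+\alpha}$ bounds. So for large $n$, the map $T$ has a partition $\{R_b\}$ with the same crossing pattern. Interpolating linearly between opposite sides, suitably prolonged, foliates each rectangle by u-curves and by s-curves.

Let $R_0$ be the rectangle containing the origin, and let $Y$ be its complement. Take the partition so fine that $T^{\pm1}R_0\subset U$ and $R_0\subset U$. Then choose $U'$ with closure inside the interior of $R_0\cap TR_0\cap T^{-1}R_0$.

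An *excursion* runs from one visit to $Y$ to the next. It is *regular* if it takes at most $N$ steps, and it is then a passage. A *regular word* $w$ is the itinerary of finitely many consecutive regular excursions, and $[w]$ is its cylinder.

Let $W$ be a u-curve crossing $R_b\subset Y$ from one stable side to the other. We claim two things:

- for each regular word $w$ starting at $b$, the set $W\cap[w]$ is an arc whose final image is a u-curve crossing the last rectangle;
- for $k\le N$, the part of $W$ that spends the next $k$ steps in $R_0$ is an arc, if it is nonempty.

Suppose inductively that the current image is an arc crossing $R_0$. The s-curves that divide $R_0$ according to the next symbol lie outside $U'$. By (5), wherever the arc meets one of them its oriented tangent has $\delta x>0$ and $\delta p>0$. All crossings thus have the same direction, so each dividing curve is crossed exactly once. This continues the induction. Steps starting in $Y$ are immediate.

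The analogous statement holds backwards for s-curves. In particular, any two points of $[w]$ are joined inside $[w]$ by a u-arc followed by an s-arc. If $w$ has $L$ returns, this path has length at most $C(\vartheta^i+\vartheta^{L-i})$ at the $i$-th visit to $Y$.

### Residence times

Let $\tau\ge0$ be the time of the first visit to $Y$. Put
$$\Pi(k)=\mu\{\tau\ge k\},\qquad d(k)=\Pi(k)-\Pi(k+1).$$
By invariance, $d(k)$ is the measure of the points of $Y$ whose excursion takes more than $k$ steps. So $d$ is nonincreasing. Lemma 1, applied at the middle of a residence interval, gives $\Pi(k)\le Ck\,r(k)$ for $1\le k\le N$.

Pass to a subsequence along which $F_n\to F$. Let $A$ be the area function (3) of $F$. Then for every $t>0$,
$$\frac{4\pi^2\,\Pi(\lfloor tn\rfloor)}{n\,r(n)}\to A(t),\qquad \frac{4\pi^2\,d(\lfloor tn\rfloor)}{r(n)}\to-A'(t).\tag{6}$$

To see this, take $K>t$, move the set $\{\tau\ge\lfloor tn\rfloor\}$ to its middle time, and rescale by $n$. Areas scale by $X(n)^2/n=nr(n)$. The rescaled sets are bounded by Lemma 1. Their indicators converge, except on the null set where the forward or backward lifetime equals $t/2$. Dominated convergence gives the first limit, and convexity gives the second.

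The same argument applied to (2) gives
$$\frac{A_\varepsilon(tn)}{n\,r(n)}\to A(t),\qquad\frac{A_\varepsilon'(tn)}{r(n)}\to A'(t).\tag{7}$$

Let $\mathcal E$ be the set of points with $1\le\tau\le n$ whose excursion in progress at time $0$ is irregular. Then $\mu(\mathcal E)\le nd(N)$. Since $A'(K)\to0$ as $K\to\infty$, (6) gives
$$\lim_{K\to\infty}\limsup_{n\to\infty}\frac{\mu(\mathcal E)}{n\,r(n)}=0.\tag{8}$$

### Loss of memory

A *standard pair* $\ell$ is a u-curve $p=g(x)$ crossing a rectangle of $Y$, together with a probability density $\rho(x)$. We require that $g'$ and the $\alpha$-Hölder constants of $g'$ and $\log\rho$ be at most a fixed $H$. For large $H$, the normalized restriction of $\mu$ to $Y$ is a mixture of standard pairs. Write $\ell_w$ for $\ell$ conditioned on $[w]$ and pushed forward to the end of $w$.

Take two orbits in one regular cylinder, carrying slopes $u_i,u_i'$ at their $i$-th visits. Join them by a path in the cylinder whose lengths at visits $l$ and $l+1$ add up to $\varrho_l$. By (5), the slope map over $l$ returns contracts by $C\vartheta^l$. Telescoping with Lemma 4 gives
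$$|u_i-u_i'|+|\log\mathcal J_i-\log\mathcal J_i'|\le C\vartheta^i|u_0-u_0'|+C\sum_{l\le i}\vartheta^{i-l}\varrho_l^\alpha.\tag{9}$$

For two points at distance $\varrho$ on $\ell_w$, where $w$ has $L$ returns, we have $\varrho_l\le C\vartheta^{L-l}\varrho$. So (9) shows that all descendants $\ell_w$ obey the defining bounds with one larger constant, independent of $w$. We count them as standard too.

Standard pairs have three properties.

- **(P1)** For $k\le N$, the next excursion takes more than $k$ steps with probability at most $Cr(k)$.
- **(P2)** Every allowed word of bounded length has probability bounded below.
- **(P3)** Suppose $w$ has $L$ returns. Then the laws of the next excursion under $\ell_w$ and $\ell'_w$ differ by at most $C\vartheta^L$ in total variation. Here all irregular excursions count as one outcome.

Property (P1) is Lemma 5, and it gives $d(k)\le Cr(k)$. Property (P2) follows from the crossing property and the boundedness of $DT$.

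For (P3), match the points of $\ell_w$ and $\ell_w'$ along the s-foliation of the last rectangle. Matched orbits have $\varrho_l\le C\vartheta^l$. By (9), the final positions and slopes differ by $O(\vartheta^L)$, so the matching has Jacobian $1+O(\vartheta^L)$.

The final density is proportional to $\rho/\prod_i\mathcal J_i$. The logarithm of the ratio of the two densities at matched points has oscillation $O(\vartheta^L)$. Indeed, for $\rho$ and the factors with $i\le L/2$, compare points on the same curve. For $i>L/2$, compare matched points. Both densities are normalized, so the ratio itself is $1+O(\vartheta^L)$.

Now write the probability of a further regular excursion as the integral of $\rho/\mathcal J$ over its image curve. The same matching, together with Lemma 4, shows that the two probabilities have ratio $1+O(\vartheta^L)$. The irregular outcome follows by taking complements. This proves (P3).

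**Lemma 6.** *Let $\psi$ be Hölder, let $\ell,\ell'$ be standard, and let $0\le m\le n$ and $m'\in\{m,m+1\}$. Then*
$$|\ell(\psi\circ T^m)-\ell'(\psi\circ T^{m'})|\le e(m):=C(m+1)^{1-\eta}\,r(m+1).$$

*Proof.* Assume $m$ is large, and put $L=\lceil\log^2m\rceil$ and $h=\lfloor m/8L^2\rfloor$. Generate the two itineraries one excursion at a time, starting at times $0$ and $m-m'$. Fix a word $w_*$ with so many returns that, by (P3), a maximal coupling started after $w_*$ ever fails with probability at most $1/2$.

We proceed in rounds, and abort if an excursion longer than $h$ is drawn. Let $t$ be the later of the two current times. Run the itineraries independently up to their first visits to $Y$ at or after $t+k_1$, where $k_1$ is a constant fixed below. If both have just completed $w_*$ at time $t+k_1$, couple them maximally. Declare success if they then agree for $L$ further returns. In every other case start a new round.

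By (P1), an itinerary avoids $Y$ during $[t,t+k_0]$ with probability at most $C\sum_{k\ge k_0}r(k)$. This is below $1/2$ for a fixed $k_0$. Primitivity and (P2) then provide $k_1$ such that each round ends in success or abortion with probability at least $c$. So $L$ rounds suffice, except with probability $e^{-cL}$. They end before time $m/2$.

Since $\sum kr(k)\le C$, the overshoot beyond $t+k_1$ has bounded mean. A maximal coupling phase has mean duration at most $CL$. The mean lag at the start of a round is thus at most $CL$, and so is the mean number of excursions drawn in a round. By (P1), abortion has probability at most
$$CL^2r(h)\le r(m)(\log m)^C .$$

After success, continue the maximal coupling until $L$ returns after time $m$. It fails with probability at most $C\vartheta^L$. If no irregular excursion occurs, the two points at time $m$ are $C\vartheta^L$-close, by the connecting path and Lemma 4.

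An irregular excursion starts after time $m$ with probability at most $CLr(N)$. One starts at time $m-k$ with probability at most $Cr(N)$. In that case both points at time $m$ are within $CX(k+1)$ of the origin, by Lemma 1. The total error is at most
$$r(m)(\log m)^C+Cr(N)\sum_{k\le m}X(k+1)^\alpha\le Cm^{1-\eta}r(m).\qquad∎$$

### Proof of part (a)

Subtract a constant so that $\psi(0)=0$. Fix a standard pair $\ell_0$ and put $\Psi_m=\ell_0(\psi\circ T^m)$. First let $\phi$ be positive.

For $0\le k\le n$, restrict $\phi\mu$ to $\{\tau=k\}\setminus\mathcal E$ and push it forward by $T^k$. The result is a mixture of standard pairs, of total mass at most $Cr(k+1)$. Indeed, it is a sum over regular excursions, and $\log\phi\circ T^{-k}$ is uniformly Hölder on their image curves by Lemma 4.

On each of these pairs, Lemma 6 lets us replace the mean of $\psi\circ T^{n-k}$ by $\Psi_n$. The total error is at most
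$$C\sum_{k=0}^nr(k+1)\sum_{m=n-k}^ne(m)\le Ce(n)\sum_k(k+1)r(k+1)+Cr(n)\sum_{m\le n}(m+1)e(m)\le Cn^{1-\eta}r(n),$$
where we split the sum at $k=n/2$.

Next consider $\{\tau>n\}$, and fix $j$. Apart from a set of measure $O(jr(n))$, its points stay in $R_0$ throughout $[-j,n+j]$. Then $z_0$ and $z_n$ are within $CX(j)$ of the origin. Hence $|\phi-\phi(0)|$ and $|\psi\circ T^n|$ both have integral $o(nr(n))$ over $\{\tau>n\}$.

The set $\mathcal E$ contributes at most $2\|\phi\|_\infty\|\psi\|_\infty\,\mu(\mathcal E)$. Letting $K\to\infty$ and using (8), we obtain
$$\int\phi\cdot\psi\circ T^n\,d\mu=\Psi_n\Big(\int\phi\,d\mu-\phi(0)\,\Pi(n)\Big)+o(nr(n)).$$
By linearity this holds for every Hölder $\phi$.

The choice $\phi=1$ shows that $\Psi_n\to\int\psi\,d\mu=-\hat\psi$. Taking $\phi$ of mean zero then gives $C_n=\hat\phi\hat\psi\,\Pi(n)+o(nr(n))$. Part (a) follows from (6) and (7). ∎

## 5. Approach to instability: large deviations

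The exponent $\lambda_n$ is not a Birkhoff average, so we first approximate it by one. Write $S_n\chi=\sum_{j<n}\chi\circ T^j$.

**Lemma 7.** *For every $\delta>0$ there is a smooth $\chi$ such that $|\chi(0)|\le\delta$, $|\int\chi\,d\mu-\bar\lambda|\le\delta$, and $|\lambda_n-S_n\chi/n|\le\delta$ almost everywhere for large $n$. Moreover $\bar\lambda>0$.*

*Proof.* By (5), the derivative along a regular word is a positive matrix that maps the positive quadrant into the slopes $[c,C]$. Hence $\log\|\cdot\|$ is additive under concatenation of regular words, up to $O(1)$ at each junction. Every complete excursion within $[0,n]$ is regular.

Divide $[0,n]$ into blocks of length $M$, and cut the orbit at the first and last visit to $Y$ in each block. By Lemma 1, trimming a block in this way changes its log-norm by $O(\log M)$. A block with no visit has log-norm $O(\log M)$.

At most $n/M+2$ excursions straddle block boundaries, and their total length is at most $n$. By Lemma 1 and concavity of the logarithm, they contribute $O(n\log M/M)$. The two incomplete end runs contribute $O(\log n)$. Averaging over the offset of the blocks gives
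$$\lambda_n=\frac1nS_n\Big(\frac1M\log\|DT^M\|\Big)+O\Big(\frac{\log M}M\Big)+o(1).$$

Fix $M$ large, and let $\chi$ be a smooth uniform approximation of $M^{-1}\log\|DT_\infty^M\|$. Since $DT_\infty(0)$ is a shear, $\chi(0)$ is small. The other two properties follow from the last display and the definition of $\bar\lambda$.

In particular $\int\lambda_n\,d\mu\to\bar\lambda$. Uniform expansion over returns gives
$$n\lambda_n\ge c\,\#\{j<n:z_j\in Y\}-C\log n ,$$
so $\bar\lambda\ge c\mu(Y)>0$ in the limit. ∎

Let $\Lambda_n$ be the length of the longest run of consecutive visits to $R_0$ in $[0,n)$.

**Lemma 8.** *If $\chi$ is smooth with mean zero and $\delta>0$, then*
$$\mu\{|S_n\chi-\chi(0)\Lambda_n|>\delta n\}=o(nr(n)).$$

*Proof.* Put $h=\lfloor n^{1-\eta'}\rfloor$ with $\eta'$ small. A first run of length at least $h$ occurs with probability at most $\Pi(h)+nd(h)\le Cnr(h)$. Outside $\mathcal E$, (P1) bounds the conditional probability of a later one by $Cnr(h)$. Now $r(h)\le Cn^{C\eta'}r(n)$ and $nr(n)\le Cn^{-\xi}$. Therefore
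$$\mu\{\text{two runs of length}\ge h\text{ in }[0,n)\}\le\mu(\mathcal E)+o(nr(n)).\tag{10}$$

By Lemma 6, the summability of $e(m)$, and the limit of $\Psi_n$ found above, there is $t_0$ such that $|\ell(\chi\circ T^t)|\le\delta$. This holds for all standard $\ell$ and all $t_0\le t\le n$, once $n$ is large.

Outside $\mathcal E$, and when $\tau\le n$, condition on the standard pair at time $\sigma_0=\tau$. Let $\sigma_{i+1}$ be the first visit to $Y$ at or after $\sigma_i+M$. Let $\Xi_i$ be the sum of $\chi$ over the stage $[\sigma_i,\sigma_{i+1})$ if that stage has length at most $M+h$, and zero otherwise. After an irregular excursion, which necessarily ends beyond time $n$, put all later $\Xi_i$ equal to zero.

By (P1), the overshoot beyond $\sigma_i+M$ exceeds $h$ with probability $o(1)$, and its truncated mean is bounded independently of $M$. Given the past, $\Xi_i$ therefore has mean at most $\delta M+Ct_0+C$ in absolute value. This is at most $2\delta M$ for a large fixed $M$. Also $|\Xi_i|\le Ch$, and the conditional second moment is at most $C_Mh$.

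Birkhoff sums of $\chi$ have bounded oscillation on regular cylinders. This follows from the connecting paths, Lemma 4, and $\sum_mX(m)/m\le C$. So we may replace each $\Xi_i$ by its mean given the itinerary up to $\sigma_{i+1}$, at a total cost $Cn/M\le\delta n$.

Freedman's inequality [21] states that a martingale with increments bounded by $b$ and total conditional variance at most $\mathsf V$ reaches $\pm a$ with probability at most $2\exp(-a^2/(2\mathsf V+2ab))$. There are at most $n/M+1$ stages. Hence all partial sums of the $\Xi_i$ are at most $5\delta n$ in absolute value, except with probability $2e^{-cn/h}=o(nr(n))$.

The window $[0,n)$ consists of the initial run, complete stages, and a final incomplete stage. Outside the event in (10), at most one of these pieces is longer than $M+h$. If there is one, it consists of the longest run and at most $M$ other steps. By Lemma 1 it contributes $\chi(0)\Lambda_n+o(n)$. If there is none, then $\Lambda_n\le M+h=o(n)$.

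The other complete stages contribute the $\Xi_i$, and short end pieces contribute $o(n)$. Since $\delta$ is arbitrary, (8) completes the proof. ∎

### Proof of part (b)

Lemmas 7 and 8 give, for every $\delta>0$,
$$\mu\Big\{\Big|\lambda_n-\bar\lambda\Big(1-\frac{\Lambda_n}n\Big)\Big|>\delta\Big\}=o(nr(n)).\tag{11}$$

Let $m=\lceil tn\rceil$ with $0<t<1$. A run of length at least $m$ either covers $[0,m)$ or begins at one of the times $1,\dots,n-m$. These events have measures $\Pi(m)$ and $d(m)$ respectively. At most $1/t$ of them occur together, and their overlaps are negligible by (10) and (8). So (6) gives
$$\frac{4\pi^2\,\mu\{\Lambda_n\ge tn\}}{n\,r(n)}\to A(t)-(1-t)A'(t).$$
The limit is positive and continuous in $t$.

By (11), $\mathcal M_{\tilde\lambda}(n)$ lies between the measures of the events $\{\Lambda_n\ge(\theta\pm\delta/\bar\lambda)n\}$, up to $o(nr(n))$. Letting $\delta\to0$ and using (7) proves (b). ∎

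## 6. Model examples

For a pure power $\ddot x=c[x]^\nu$, put $\omega=\frac12-\frac1{\nu+1}$. Then (3) gives $\mathcal T(E)=t_\pm|E|^{-\omega}$ for $\pm E>0$, where
$$t_\pm=\frac{\sqrt2}{\nu+1}\Big(\frac{\nu+1}c\Big)^{1/(\nu+1)}\mathrm B(b_\pm,\omega),\qquad b_+=\frac1{\nu+1},\quad b_-=\frac12,$$
and $\mathrm B$ is Euler's beta function. Consequently
$$A(t)=\frac{2(\nu-1)}{\nu+3}\big(t_+^{1/\omega}+t_-^{1/\omega}\big)\,t^{-(\nu+3)/(\nu-1)}.\tag{12}$$

**At the bifurcation.** For $\varepsilon=0$, take $\nu=3\gamma$ and $c=\kappa6^{-\gamma}$. Part (b) becomes
$$\mathcal M_{\tilde\lambda}(n)\sim\frac{\Phi(0)}{4\pi^2}\Big(1+\xi\,\frac{1-\theta}\theta\Big)(\theta n)^{-\xi}.$$
The exponents $9/5$ and $3/2$ fitted in [1] are the cases $\gamma=2$ and $\gamma=3$. For $\gamma=1$ the amplitude is $\Phi(0)=5\,\Gamma(1/4)^8/16\pi^2$.

**Positive $\varepsilon$, with $\gamma>1$.** For fixed $\varepsilon\in(0,1]$, the rescaled force tends to a pure power. So $A_\varepsilon(t)$ is asymptotic to (12) with $\nu=\gamma$ and $c=\kappa\varepsilon^\gamma$. The transition is therefore between two power laws, $n^{-\xi}$ and $n^{-(\gamma+3)/(\gamma-1)}$, and it occurs at $n\asymp\varepsilon^{-(3\gamma-1)/4}$.

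For $\gamma=2$ and $\gamma=3$ the final exponents are $5$ and $3$. Thus, for the maps (1), the exponential decay reported in [1] at $\varepsilon=1$ cannot be asymptotic. The reason is that $f'(0)=0$ for every $\varepsilon$ when $\gamma>1$.

**Positive $\varepsilon$, with $\gamma=1$.** Take $\varepsilon=1$ in (3) and split the integral at a small fixed value of $x$. This gives $\mathcal T(E)=\log(96/|E|)+o(1)$ as $E\to0$. Hence
$$\Phi(\sigma)\sim384\,\sigma^{3/2}e^{-\sqrt\sigma}\qquad(\sigma\to+\infty).$$
The scaling function connects the law $n^{-3}$ to exponential decay at rate $\sqrt\varepsilon$.

**The mixed side.** For $\varepsilon<0$, (3) gives $A_\varepsilon(t)\to I_\varepsilon>0$ as $t\to\infty$. Therefore
$$\Phi(\sigma)\sim I_{-1}\,|\sigma|^{3(\gamma+1)/4}\qquad(\sigma\to-\infty).$$
For $\gamma=1$ the separatrices are $\dot x=\pm(6-x^2)/\sqrt{12}$, and $I_{-1}=8\sqrt2$. Within the scaling window, correlations thus level off at $\hat\phi\hat\psi$ times the normalized island area. The sub-threshold weight levels off at that area, whatever the threshold.

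## 7. Conclusions

The survival area of equation (2) determines both correlations and sub-threshold weights for the maps (1), throughout the critical window and on both of its sides. By (11), apart from a negligible set, a deficit in the finite-time Lyapunov exponent measures the length of a single laminar phase.

The theorem does not cover fixed $\varepsilon<0$ as $n\to\infty$, where the hierarchical boundary of the island is expected to matter. For $\gamma=1$ it also leaves out times much longer than $\varepsilon^{-1/2}$ on the hyperbolic side.
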